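\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\gd}{\bar\partial}
\newcommand{\hH}{\widehat{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title[Sharp well-posedness for 2D NLW with null forms]{Sharp well-posedness and norm inflation for wave equations with $Q_{\mu\nu}$ null forms in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

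\begin{abstract}
We determine the threshold for local well-posedness in the Fourier--Lebesgue spaces $\hH^r_s$, $1<r<\infty$, for every quadratic null-form system of wave equations on $\R^{1+2}$ that contains a $Q_{\mu\nu}$ form. Such a system is locally well-posed for $s>s_*=\frac12+\frac3{2r}$. For $r\ne2$ and $0<s\le s_*$, and for $r=2$ and $1<s<\frac54$, it exhibits norm inflation: smooth solutions with arbitrarily small data become arbitrarily large in arbitrarily short time. In $H^1$ and $H^{5/4}$ the solution map is not uniformly continuous. The same results hold for the Ward wave map problem. In particular, the Ward system is ill-posed in every Sobolev space strictly between the energy space and $H^{5/4}$, although it is integrable and conserves energy.
\end{abstract}

\maketitle

\section{Introduction}

We study systems of nonlinear wave equations (NLW)
\begin{equation}\label{Q}
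\Box u^I=\sum_{J,K}Q^I_{JK}(u^J,u^K),\qquad u:\R^{1+2}\to\R^m,\qquad \Box=\del_t^2-\Delta,
\end{equation}
in which each $Q^I_{JK}$ is a real linear combination of the null forms
\[
Q_0(f,g)=\del_tf\del_tg-\nabla f\cdot\nabla g,\qquad Q_{\mu\nu}(f,g)=\del_\mu f\del_\nu g-\del_\nu f\del_\mu g .
\]
Equivalently,
\begin{equation}\label{SB}
\Box u=S(\del_tu,\del_tu)-\sum_{j=1,2}S(\del_ju,\del_ju)+\sum_{0\le\mu<\nu\le2}B^{\mu\nu}(\del_\mu u,\del_\nu u),
\end{equation}
with bilinear maps $S,B^{\mu\nu}:\R^m\times\R^m\to\R^m$, where $S$ is symmetric and the $B^{\mu\nu}$ are antisymmetric. The system is \emph{of $Q_0$ type} if all the $B^{\mu\nu}$ vanish. The data are taken in Fourier--Lebesgue spaces,
\[
u[0]=(u,\del_tu)|_{t=0}\in\cH^r_s=\hH^r_s\times\hH^r_{s-1},\qquad \|f\|_{\hH^r_s}=\|\langle\xi\rangle^s\hat f\|_{L^p}.
\]
Throughout, $\frac1p+\frac1r=1$ and $\langle\xi\rangle=1+|\xi|$, the Fourier transform is unitary, and $\cH^r_s$ carries the sum norm. The scaling $u(t,x)\mapsto u(\lambda t,\lambda x)$ has critical exponent $s=\frac2r$.

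A geometric equation with the same structure is the Ward wave map equation \cite{Ward} for $J:\R^{1+2}\to U(n)$,
\begin{equation}\label{ward}
(J^{-1}J_t)_t-(J^{-1}J_{x_1})_{x_1}-(J^{-1}J_{x_2})_{x_2}=[J^{-1}J_t,J^{-1}J_{x_2}].
\end{equation}
It is completely integrable and conserves the energy $\int|J_t|^2+|\nabla J|^2$.

For systems of $Q_0$ type, Klainerman and Selberg \cite{KS97} proved local well-posedness (LWP) in $H^s$ for all $s>1$. For the other null forms Zhou \cite{Zhou} proved LWP for $s>\frac54$, and Czubak \cite{Cz} obtained the same range for \eqref{ward}. Zhou also showed that the first Picard iterate can leave $H^s$ when $1\le s\le\frac54$; see also \cite{FK,KS02}. This rules out iteration in that range, and it settles triangular systems, for which the first iterate is the solution. It does not decide whether a given system, such as \eqref{ward}, could be treated by a gauge transformation or by means of its conservation laws. The gap has been studied for random data in \cite{CCMNS}. For equations without null structure, ill-posedness above scaling goes back to Lindblad \cite{L93,L96}, and Liu and Wang \cite{LW} showed that it occurs for every scalar quadratic equation in dimensions $n\le4$ that violates the null condition.

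Following Gr\"unrock's work in three dimensions \cite{Gr}, Grigoryan and Nahmod \cite{GN} proved LWP for \eqref{Q} and \eqref{ward} in $\cH^r_s$ for $1<r\le2$ and $s>1+\frac1r$, which is almost critical as $r\to1$. Related results are in \cite{GT,Te,Pe}. They also singled out the line
\[
s_*(r)=\frac12+\frac3{2r},
\]
which joins $H^{5/4}$ to the critical space $\hH^1_2$. We show that this line is the exact threshold, for all $1<r<\infty$ and for every system that is not of $Q_0$ type. As in \cite{GN}, LWP means existence, uniqueness in the solution space, locally Lipschitz dependence on the data, and persistence of regularity.

\begin{theorem}[LWP for null-form NLW]\label{thm:lwp}
Let $1<r<\infty$. Then \eqref{Q} is locally well-posed in $\cH^r_s$ for $s>s_*(r)$. If the system is of $Q_0$ type, this holds for $s>\max\{\frac2r,\frac12+\frac1r\}$.
\end{theorem}

We say that \emph{norm inflation} occurs in $\cH^r_s$ if for every $\varepsilon>0$ there are $T\in(0,\varepsilon)$ and a solution $u\in C_c^\infty([0,T]\times\R^2)$ with
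\[
\|u[0]\|_{\cH^r_s}<\varepsilon,\qquad\|u(T)\|_{\hH^r_s}>1/\varepsilon .
\]
The solution map on smooth data is then discontinuous at the origin, so that no notion of rough solution can restore well-posedness.

\begin{theorem}[Ill-posedness for null-form NLW]\label{thm:ill}
Suppose that \eqref{Q} is not of $Q_0$ type.
\begin{enumerate}
\item[(a)] If $1<r<\infty$, $r\ne2$ and $0<s\le s_*(r)$, then norm inflation occurs in $\cH^r_s$.
\item[(b)] If $1<s<\frac54$, then norm inflation occurs in $H^s\times H^{s-1}$.
\item[(c)] If $1\le s\le\frac54$ and $T>0$, then the map $u[0]\mapsto u(T)\in H^s$, on smooth compactly supported solutions, is not uniformly continuous on any ball about the origin in $H^s\times H^{s-1}$.
\end{enumerate}
Consequently, for $1<r<\infty$ and $s\ge\frac2r$, the system is locally well-posed in $\cH^r_s$ if and only if $s>s_*(r)$.
\end{theorem}

\begin{theorem}[The threshold for Ward]\label{thm:ward}
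Let $n\ge2$ and $1<r<\infty$. Equation \eqref{ward} is locally well-posed for $(J-I)[0]\in\cH^r_s$ if $s>s_*(r)$. Statements (a)--(c) of Theorem \ref{thm:ill} hold for $J-I$, with $J$ taking values in $SU(n)$.
\end{theorem}

\begin{remark}
We do not claim the first assertion of Theorem \ref{thm:lwp}, or its analogue for \eqref{ward}, as new when $1<r\le2$. We recall it being stated in the journal version of \cite{GN}, which we have not been able to consult. What is added on the positive side is the range $r>2$, where $s$ may be arbitrarily close to $\frac12$, and the larger range for $Q_0$. The main contribution is the ill-posedness.
\end{remark}

\begin{remark}
Part (b) cannot include $s=1$, since energy conservation prevents norm inflation for \eqref{ward}. At $s=\frac54$ the proof gives norm inflation unless the form $B$ of Section \ref{sec:frame} is skew for some inner product. For such systems, which include \eqref{ward}, we do not decide whether the solution map is continuous in $H^{5/4}$. This is the only subcritical case of Theorem \ref{thm:ill} in which continuity is left open.
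\end{remark}

As in Lindblad's examples, our solutions concentrate along a light ray. Near the ray they are governed by the equation $2\phi_{tX}-\phi_{YY}=B(\phi_X,\phi_Y)$. By superposing such beams at many scales, we obtain arbitrarily small solutions that multiply a passing wave by any element of a certain matrix group $\bG$. This gives norm inflation when $\bG$ is unbounded. When $\bG$ is bounded, $B$ contains a copy of the cross product on $\R^3$, and the sine-Gordon equation provides beams that move their energy to high frequencies. For $r\neq2$ we amplify a nonlinear effect of fixed relative size by placing many solutions side by side.

Section \ref{sec:spaces} reduces Theorem \ref{thm:lwp} to a bilinear estimate, which is proved in Section \ref{sec:bil}. Section \ref{sec:ray} constructs the concentrated solutions, and Section \ref{sec:ill} proves Theorem \ref{thm:ill}. The Ward problem is treated in Section \ref{sec:ward}. The linear estimate is in Appendix \ref{app}.

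\section{The solution spaces, reduction to a bilinear estimate}\label{sec:spaces}

For a space-time frequency $\Xi=(\tau,\xi)$ put
\[
N=\langle\xi\rangle,\qquad P=\langle|\tau|+|\xi|\rangle,\qquad M=\langle|\tau|-|\xi|\rangle ,
\]
so that $\max\{N,M\}\le P\le2|\xi|+M\lesssim NM$. Call $(b,\gamma,\epsilon)$ \emph{admissible} if
\[
\gamma\ge0,\qquad\epsilon>0,\qquad\tfrac1r+\gamma<b<1-\epsilon .
\]
With $\tilde u$ the space-time Fourier transform, define
\[
\|u\|_{\cZ}=\|N^{s-1+\gamma}P^{1-\gamma}M^b\tilde u\|_{L^p},\qquad
\|F\|_{\cX}=\|N^{s-1+\gamma}P^{-\gamma}M^{b-1+\epsilon}\tilde F\|_{L^p},
\]
and let $\cZ_T$ be the space of restrictions to $[-T,T]\times\R^2$. For $\gamma=0$ these are the spaces $Z^r_{s,b}$ and $X^r_{s-1,b-1+\epsilon}$ of \cite{GN}. The extra factor $(N/P)^\gamma$ allows us to treat $s<1$. The weight of $\cZ$ is $\gtrsim N^{s-1}PM^{b-\gamma}$ and $b-\gamma>\frac1r$, so H\"older's inequality in $\tau$ gives
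\begin{equation}\label{embed}
\cZ\subset C_b(\R,\hH^r_s)\cap C_b^1(\R,\hH^r_{s-1}).
\end{equation}

Let $q(\Xi_1,\Xi_2)$ be the symbol of a basic null form $Q$, and let $|Q|$ be the bilinear operator with symbol $|q|$. The estimate we need is
\begin{equation}\label{bil}
\big\||Q|(u,v)\big\|_{\cX}\lesssim\|u\|_{\cZ}\|v\|_{\cZ}.
\end{equation}
Suppose it holds for some admissible triple. Then $Q:\cZ\times\cZ\to\cX$ is bounded, and mollification shows that it is local in time. By Lemma \ref{lem:lin}, the Picard map is a contraction on a ball of $\cZ_T$ when $T$ is small in terms of $\|u[0]\|_{\cH^r_s}$. The same lemma, applied on short intervals, gives uniqueness in $\cZ_T$ and Lipschitz dependence. The inequality $\langle\xi_1+\xi_2\rangle^\sigma\lesssim\langle\xi_1\rangle^\sigma+\langle\xi_2\rangle^\sigma$ turns \eqref{bil} into an estimate at regularity $s+\sigma$ that is linear in the higher norm, and persistence of regularity follows. Thus Theorem \ref{thm:lwp} is a consequence of the next proposition.

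\begin{prop}\label{prop:bil}
Let $1<r<\infty$.
\begin{enumerate}
\item[(a)] If $s>s_*$, then \eqref{bil} holds for all the basic null forms with the admissible parameters
\begin{equation}\label{par}
0<\epsilon<\min\{s-s_*,\tfrac1{2p}\},\qquad b=1-\tfrac1{2p},\qquad\gamma=\tfrac1{2p}-\epsilon .
\end{equation}
\item[(b)] If $s>\max\{\frac2r,\frac12+\frac1r\}$, then \eqref{bil} holds for $Q_0$ with some admissible parameters.
\end{enumerate}
\end{prop}

\section{Proof of the bilinear estimate}\label{sec:bil}

We exchange part of the null symbol for powers of the modulations, as in the $L^2$ theory \cite{Zhou,KS02}. The remaining part is used in H\"older's inequality, as in \cite{Gr,GN}.

\subsection{Bounds for the symbols}
Let $\Xi_0=\Xi_1+\Xi_2$, let $N_j,P_j,M_j$ be the weights at $\Xi_j$, and put $W_j=P_jM_j$. Let $\pm_j$ be the sign of $\tau_j$, and set
\[
\omega_j=\pm_j\xi_j/|\xi_j|,\qquad h=\pm_1|\xi_1|\pm_2|\xi_2|,\qquad q'=|q|/(P_1P_2)\lesssim1 .
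\]

\begin{lemma}
We have $W_i\lesssim W_jW_k$ whenever $\{i,j,k\}=\{0,1,2\}$. For each basic null form,
\begin{align}
q'&\lesssim|\omega_1-\omega_2|+M_1/P_1+M_2/P_2,\label{sym1}\\
|q|^2&\lesssim W_0W_1W_2.\label{sym2}
\end{align}
\end{lemma}

\begin{proof}
The symbol is bilinear and vanishes on the pairs $((1,\omega),(1,\omega))$ with $|\omega|=1$. Since $\Xi_j=\pm_j|\xi_j|(1,\omega_j)+O(M_j)$, we get \eqref{sym1}.

Put $d_j=\tau_j^2-|\xi_j|^2$. Then $W_j\approx P_j+|d_j|$ and $|d_i|\lesssim|d_j|+|d_k|+P_jP_k$, so $W_i\lesssim W_jW_k$. For $Q_0$ we have $2|q|=|d_0-d_1-d_2|\lesssim\max W_j$, and \eqref{sym2} follows.

For $Q_{\mu\nu}$, the value of $|q|$ is the same on any two of the vectors $-\Xi_0,\Xi_1,\Xi_2$. We may therefore assume $P_1\le P_2\le P_0$, and it suffices to show that $q'^2\lesssim M_0M_1M_2/P_1$. This is trivial if $\max\{M_1,M_2\}\ge P_1/2$. Otherwise $|\xi_1|,|\xi_2|\ge P_1/4$. Now
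\[
\big|h^2-|\xi_0|^2\big|=|\xi_1||\xi_2||\omega_1-\omega_2|^2,\qquad \big||h|-|\xi_0|\big|\le M_0+M_1+M_2 .
\]
Hence $|\omega_1-\omega_2|^2\lesssim(M_0+M_1+M_2)/P_1$, and \eqref{sym1} completes the proof.
\end{proof}

\subsection{The general null form}
With the parameters \eqref{par} we have $b-1+\epsilon=-\gamma$ and
\begin{equation}\label{exps}
\rho:=s-1+\gamma>\tfrac1r,\qquad 1-2\gamma>\tfrac1r,\qquad b-\gamma>\tfrac1r .
\end{equation}
By H\"older's inequality and Fubini's theorem, for any kernel $\mathcal K$,
\begin{equation}\label{holder}
\Big\|\int\mathcal K\,f_1(\Xi_1)f_2(\Xi_0-\Xi_1)\,d\Xi_1\Big\|_{L^p_{\Xi_0}}\le\sup_{\Xi_0}\|\mathcal K\|_{L^r_{\Xi_1}}\|f_1\|_{L^p}\|f_2\|_{L^p}.
\end{equation}
For \eqref{bil}, applying \eqref{sym2} to the factor $|q|^{2\gamma}$, the kernel is
\[
\mathcal K=\Big(\frac{N_0}{N_1N_2}\Big)^\rho\frac{|q|}{W_0^\gamma(P_1P_2)^{1-\gamma}(M_1M_2)^b}
\lesssim\frac{q'^{\,1-2\gamma}}{\min\{N_1,N_2\}^\rho(M_1M_2)^{b-\gamma}} .
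\]
By symmetry consider the region $N_1\le N_2$. By \eqref{exps} and \eqref{sym1}, there is $\delta>0$ such that
\[
\mathcal K^r\lesssim\frac{q'}{(N_1M_1M_2)^{1+\delta}}
\lesssim\frac{|\omega_1-\omega_2|}{(N_1M_1M_2)^{1+\delta}}+\frac1{N_1^{2+\delta}}\Big(\frac1{M_1^{1+\delta}}+\frac1{M_2^{1+\delta}}\Big).
\]
The last term is integrable in $\Xi_1$, uniformly in $\Xi_0$. For the first, fix the signs and $\xi_0\ne0$, and regard $h$ as a function of $\xi_1$. Its gradient is $\omega_1-\omega_2$. Integrating in $\tau_1$ and using the coarea formula, we obtain the bound
\[
\int\frac{|\nabla h|\,d\xi_1}{N_1^{1+\delta}\langle\tau_0-h\rangle^{1+\delta}}
=\int\langle\tau_0-c\rangle^{-1-\delta}\Big(\int_{h=c}N_1^{-1-\delta}\,d\ell\Big)dc .
\]
Almost every nonempty level set is an ellipse or a branch of a hyperbola. Being a convex curve, it has length $O(R)$ in any disc of radius $R$. The inner integral is therefore uniformly bounded, which proves Proposition \ref{prop:bil}(a).

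\subsection{The form $Q_0$}
We interpolate; this technique was used for gauge theories by Pecher \cite{Pe}. By bilinear complex interpolation of weighted $L^p$ spaces, the set of $(\frac1r,s,b,\gamma,\epsilon)$ for which \eqref{bil} holds is convex. Klainerman and Selberg \cite[Section 7]{KS02} proved that for every $s_0>1$ there is $b_0\in(\frac12,1)$ such that \eqref{bil} holds for $Q_0$ at $(\frac12,s_0,b_0,0,0)$. Any proper convex combination of this point with a point $(\frac1{r_1},s_1,b_1,\gamma_1,\epsilon_1)$ from part (a) is admissible. Taking $r_1$ close to $1$ covers $s>\frac2r$ for $r<2$. Taking $r_1$ large covers $s>\frac12+\frac1r$ for $r>2$, and $r_1=2$ covers $r=2$. This proves part (b).

\section{Solutions concentrated along a light ray}\label{sec:ray}

In this section and the next, $S$ and $B^{\mu\nu}$ in \eqref{SB} may depend smoothly on $u$, as will be needed for the Ward problem. A \emph{solution} is a smooth compactly supported solution on $\Omega_T=[0,T]\times\R^2$. We use the classical theory for smooth data (see e.g.\ \cite{So}): finite speed of propagation, continuous dependence, and the fact that a bound for $\|(u,\del u)\|_{L^\infty}$ controls all Sobolev norms.

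\subsection{The null frame}\label{sec:frame}
Use the coordinates $(t,z,y)=(t,t-x_1,x_2)$. The derivative in $t$ at fixed $(z,y)$ is $L=\del_t+\del_1$, and $\Box=2L\del_z+L^2-\del_y^2$. Write $\del u$ for the full gradient and $\gd u=(Lu,u_y)$. The right side of \eqref{SB} is
\begin{equation}\label{frame}
\cN(u)=\Gamma_uu_z+(\text{a quadratic form in }\gd u),\qquad\Gamma_ua=B_u(a,u_y)+B'_u(a,Lu),
\end{equation}
where $B_u=B^{02}-B^{12}$ and $B'_u=2S+B^{01}$, evaluated at $u$. Thus every term of $\cN(u)$ has the form $c(u)\,\del u\,\gd u$.

Write $B=B_0$. A rotation of $\R^2$ fixes $B^{12}$ and rotates the pair $(B^{01},B^{02})$. For a system not of $Q_0$ type we may therefore assume that
\[
B\ne0 .
\]
Let $\bG\ne\{I\}$ be the group generated by the matrices $\exp B(\cdot,e)$, $e\in\R^m$. For a solution $u$, define the matrix function $G_u$ by
\[
2LG_u=\Gamma_uG_u,\qquad G_u|_{t=0}=I .
\]

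\subsection{A stability lemma}
For $0<\theta\le1$ let $|f|_\theta=|f|+|Lf|+|\theta f_y|+|\theta Lf_y|$, so that $|fg|_\theta\le|f|_\theta|g|_\theta$. For fixed $z$ put $\|f\|_{\cA}=\theta^{-1/2}\||f|_\theta\|_{L^2_{t,y}}$. In the variables $(t,y/\theta)$ this is the norm of $H^1([0,T];H^1(\R))$. So $\cA$ is an algebra embedded in $L^\infty$, uniformly in $\theta$. Define
\[
\|f\|_{\cF_\theta}=\|f\|_{L^2_z\cA},\qquad
\|v\|_{\cE_\theta}=\theta^{-1/2}\sup_t\big\||\del v|_\theta\big\|_{L^2_{z,y}}+\sup_z\big(\|v\|_{\cA}+\|\gd v\|_{\cA}\big).
\]

\begin{lemma}\label{lem:stab}
Given $T,K>0$, there are $\delta_0,C_0>0$, independent of $\theta$, with the following property. Let $U\in C_c^\infty(\Omega_T)$, $E=\Box U-\cN(U)$ and $\alpha(z)=\sup_{t,y}|\del U|_\theta$. If
\[
|U|_\theta+|\gd U|_\theta\le K,\qquad\|\alpha\|_{L^2}\le K,\qquad\|E\|_{\cF_\theta}\le\delta_0,
\]
then there is a solution $u$ on $\Omega_T$ with $u[0]=U[0]$ and $\|u-U\|_{\cE_\theta}\le C_0\|E\|_{\cF_\theta}$.
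\end{lemma}

\begin{proof}
\emph{Step 1: the linearized equation.} We claim that for $v\in C_c^\infty(\Omega_T)$ with $v[0]=0$,
\begin{equation}\label{linst}
\|v\|_{\cE_\theta}\lesssim\|f\|_{\cF_\theta},\qquad f=\Box v-D\cN(U)v .
\end{equation}
The argument is a planar version of Alinhac's ghost weight method \cite{Al}. The energy identity in the region $\{0\le t\le t_1,\ z\le z_1\}$ reads
\[
\int_{t=t_1,\,z\le z_1}|\del w|^2+\int_{z=z_1,\,t\le t_1}|\gd w|^2=\int_{t=0,\,z\le z_1}|\del w|^2+2\iint\del_tw\cdot\Box w .
\]
Apply it to $w=v,Lv,\theta v_y,\theta Lv_y$ and add. Call the two resulting terms on the left $I_1(t_1,z_1)$ and $I_2(t_1,z_1)$.

At $t=0$ the four functions $w$ vanish, and their only nonzero first derivatives are $\del_tLv=f$ and $\del_t(\theta Lv_y)=\theta f_y$. By the trace inequality in $t$, the initial term is $O(\theta\|f\|_{\cF_\theta}^2)$. By \eqref{frame},
\[
|\Box v|_\theta\lesssim|f|_\theta+|\del v|_\theta+\alpha(z)\big(|\gd v|_\theta+|v|_\theta\big),
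\]
and $\int_0^{t_1}|v|_\theta^2\,dt\lesssim\int_0^{t_1}|Lv|_\theta^2\,dt$. Hence
\[
(I_1+I_2)(t_1,z_1)\le C\theta\|f\|^2_{\cF_\theta}+C\int_0^{t_1}I_1(t,z_1)\,dt+C\int_{-\infty}^{z_1}\alpha(z)^2I_2(t_1,z)\,dz .
\]
Divide by $\exp\big(4Ct_1+4C\int_{-\infty}^{z_1}\alpha^2\big)$ and take the supremum over $(t_1,z_1)$. Each integral contributes at most a quarter of the supremum, and \eqref{linst} follows.

\emph{Step 2: the nonlinear terms.} For $v,w\in C_c^\infty(\Omega_T)$ with $\|v\|_{\cE_\theta}\le1$,
\begin{equation}\label{nonl}
\|(D\cN(U+v)-D\cN(U))w\|_{\cF_\theta}\lesssim\|v\|_{\cE_\theta}\|w\|_{\cE_\theta}.
\end{equation}
Indeed, functions $f$ with $|f|_\theta$ bounded are multipliers of $\cA$, and the chain rule gives $\|c(U+v)-c(U)\|_{\cA}\lesssim\|v\|_{\cA}$ for smooth $c$. After expanding, each term is linear in $w$, has at least one factor involving $v$, and has one factor $\del U$, $\del v$ or $\del w$ that is not of type $\gd$. We place this factor in $L^2_z$, using $\alpha$ or the first part of the $\cE_\theta$ norm, and all other factors in $L^\infty_z$.

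\emph{Step 3: continuity.} For $\kappa\in[0,1]$ consider $\Box u_\kappa=\cN(u_\kappa)+(1-\kappa)E$ with $u_\kappa[0]=U[0]$. Then $u_0=U$. The set of $\kappa$ for which $u_\kappa$ exists on $\Omega_T$ is open; let $\mathcal I$ be its component containing $0$. For $v=u_\kappa-U$, estimates \eqref{linst} and \eqref{nonl} give $\|v\|_{\cE_\theta}\le C\|E\|_{\cF_\theta}+C\|v\|^2_{\cE_\theta}$ as long as $\|v\|_{\cE_\theta}\le1$. If $\delta_0$ is small, continuity in $\kappa$ yields $\|v\|_{\cE_\theta}\le2C\|E\|_{\cF_\theta}$ on $\mathcal I$. Next, $v_z$ has zero data and
\[
\Box v_z-D\cN(U)v_z=(D\cN(U+v)-D\cN(U))(v_z+U_z)-\kappa E_z .
\]
The same two estimates bound $\|v_z\|_{\cE_\theta}$ independently of $\kappa$. Since $\|g\|_{L^\infty(\R^2)}\lesssim\sum_{i,j\le1}\|\del_z^i\del_y^jg\|_{L^2}$, the functions $(u_\kappa,\del u_\kappa)$ are bounded uniformly for $\kappa\in\mathcal I$. So $\mathcal I$ is closed, and $1\in\mathcal I$.
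\end{proof}

\subsection{Beams}
Fix $1<r<\infty$ and $s>0$. For a function of $(X,Y)$, with dual variables $(\zeta,\eta)$, put
\[
[f]=\big\||\zeta|^s\hat f\big\|_{L^p}.
\]
This is the supremum of $|\langle f_X,g\rangle|$ over $g$ with $\hat g\in C_c^\infty(\{\zeta\ne0\})$ and $\||\zeta|^{1-s}\hat g\|_{L^r}\le1$. So $[f]$ is lower semicontinuous under convergence of $f_X$ in $\cS'$, and in particular in $L^2$.

\begin{lemma}\label{lem:scale}
Let $f_\lambda=A\psi_\lambda(t,\lambda z,\mu y)$ with $\psi_\lambda\in C^1([0,T];\cS)$, where $A>0$, $\lambda\to\infty$ and $1\le\mu=o(\lambda)$. Put $d=A\lambda^s(\lambda\mu)^{-1/r}$. Then $\|f_\lambda(T)\|_{\hH^r_s}\ge[f_\lambda(T)]=d\,[\psi_\lambda(T)]$. If $\psi_\lambda\to\psi$ in $C^1([0,T];\cS)$, then
\[
\|f_\lambda[0]\|_{\cH^r_s}\le d\,(2[\psi(0)]+o(1)).
\]
\end{lemma}

\begin{proof}
The first claim is a change of variables. Similarly, $\|f_\lambda\|_{\hH^r_\sigma}=A(\lambda\mu)^{-1/r}\|\langle(\lambda\zeta,\mu\eta)\rangle^\sigma\hat\psi_\lambda\|_{L^p}$, which for $\sigma=s$ is $d([\psi]+o(1))$. The velocity is $\del_zf_\lambda+Lf_\lambda$. We have $\|\del_zf_\lambda\|_{\hH^r_{s-1}}\le\|f_\lambda\|_{\hH^r_s}$, and the same formula with $\sigma=\max\{s-1,0\}<s$ shows that $Lf_\lambda$ contributes $o(d)$.
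\end{proof}

Fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the origin. The \emph{beam} with profile $\phi\in C^\infty([0,T];\cS)$ is
\[
\phi^\theta(t,z,y)=\theta\chi(z,y)\,\phi(t,X,Y),\qquad X=z/\theta^2,\quad Y=y/\theta .
\]
For beams, the factor $d$ of Lemma \ref{lem:scale} equals
\[
d_\theta=\theta^{2(s_*-s)} .
\]
Given a background solution $u$, put
\[
\cR\phi=2\phi_{tX}-\phi_{YY}-B_{u(t,0,0)}(\phi_X,\phi_Y)-\Gamma_u(t,0,0)\phi_X .
\]
For profiles, $|\cdot|_1$ and $\cF_1$ are taken in the variables $(t,X,Y)$.

\begin{lemma}\label{lem:beam}
Suppose that $\sup|\phi_Y|_1+\|\sup_{t,Y}|\phi_X|_1\|_{L^2_X}\le K$. There are $\delta_1,C_1>0$, depending only on $u,T,K$ and the system, such that the following holds. If $\|\cR\phi\|_{\cF_1}\le\delta_1$, then for all small $\theta$ there is a solution $u^\theta=u+\phi^\theta+v^\theta$ with
\[
v^\theta[0]=0,\qquad\limsup_{\theta\to0}\|v^\theta\|_{\cE_\theta}\le C_1\|\cR\phi\|_{\cF_1}.
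\]
If $u=0$ and we write $u^\theta(T)=\theta f_\theta(X,Y)$, then
\begin{equation}\label{final}
\limsup_{\theta\to0}\|\del_X(f_\theta-\phi(T))\|_{L^2}\le C_1\|\cR\phi\|_{\cF_1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $O_*(\theta^j)$ for a function $f$ such that $\theta^{-j}|f|_\theta$ decays rapidly in $(X,Y)$, uniformly in $\theta$. Then
\[
\phi^\theta,\ L\phi^\theta=O_*(\theta),\qquad\del_y\phi^\theta=\phi_Y+O_*(\theta),\qquad\del_z\phi^\theta=\theta^{-1}\phi_X+O_*(\theta).
\]
As $dz=\theta^2dX$, for small $\theta$ the function $U=u+\phi^\theta$ satisfies the first two hypotheses of Lemma \ref{lem:stab}, with a constant depending only on $u$ and $K$. Moreover
\[
\big|\Gamma_U-\Gamma_u(t,0,0)-B_{u(t,0,0)}(\cdot,\phi_Y)\big|_\theta\lesssim\theta\langle(X,Y)\rangle .
\]
By \eqref{frame}, $\Box U-\cN(U)=\theta^{-1}\cR\phi+O_*(1)$. Since $\|f(t,X,Y)\|_{\cF_\theta}=\theta\|f\|_{\cF_1}$, its $\cF_\theta$ norm is $\|\cR\phi\|_{\cF_1}+O(\theta)$. Lemma \ref{lem:stab} now applies. For \eqref{final}, note that the contribution of $v^\theta$ to $\del_Xf_\theta$ has $L^2$ norm $\theta^{-1/2}\|\del_zv^\theta(T)\|_{L^2}$.
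\end{proof}

\subsection{Prescribing the transport along the ray}

\begin{prop}\label{prop:hol}
For all $T,\delta>0$ and $g\in\bG$ there is a solution $u$ on $\Omega_T$ with
\[
\|u[0]\|_{\cH^r_{s_*}}+\|u\|_{L^\infty}+|G_u(T,0,0)-g|<\delta .
\]
\end{prop}

\begin{proof}
Let $\mathcal M$ be the set of continuous matrix functions $\Gamma$ on $[0,T]$ for which
\[
\inf_u\Big(\|u[0]\|_{\cH^r_{s_*}}+\|u\|_{L^\infty}+\sup_t|\Gamma_u(t,0,0)-\Gamma(t)|\Big)=0,
\]
where $u$ ranges over solutions. It contains $0$ and is closed under uniform limits. We claim that
\begin{equation}\label{claim}
\Gamma\in\mathcal M,\quad2a'=\Gamma a,\quad k\in C([0,T];\R)\qquad\Longrightarrow\qquad\Gamma+kB(\cdot,a)\in\mathcal M .
\end{equation}

Consider real scalar solutions of $2\varphi_{tX}=\varphi_{YY}$ of the form
\begin{equation}\label{free}
\hat\varphi(t)=e^{it\eta^2/(2\zeta)}\hat\varphi(0),\qquad\hat\varphi(0)\in C_c^\infty(\{\zeta\ne0\}).
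\end{equation}
By concentrating $\hat\varphi(0)$ near $\pm(\zeta,1)$, we make $\varphi_Y(t,0,0)$ approach any function $\operatorname{Re}(ce^{it/(2\zeta)})$. These functions span a dense subspace of $C([0,T])$. So in \eqref{claim} we may assume $k=\varphi_Y(\cdot,0,0)$.

Fix a large integer $n$, and let $e=a(0)$ and $\Gamma_j=\Gamma+\frac jnkB(\cdot,a)$ for $0\le j\le n$. Since $B(a,a)=0$, we have $2a'=\Gamma_ja$ for every $j$. We construct solutions $u_0,\dots,u_n$ for which
\[
\Delta_j=\|u_j\|_{L^\infty}+\sup_t|\Gamma_{u_j}(t,0,0)-\Gamma_j(t)|
\]
is small. Take $u_0$ from the definition of $\mathcal M$. Given $u_j$, let $a_j(t)=G_{u_j}(t,0,0)e$ and $\phi=\frac1na_j\varphi$. If $\Delta_j\le1$, then $a_j=a+O(\Delta_j)$, with a constant depending only on $\Gamma,k,a$. The vectors $\phi_X$ and $\phi_Y$ are parallel, so $\cR\phi=0$ on the background $u_j$. Let $u_{j+1}$ be the solution given by Lemma \ref{lem:beam} with $\theta=\theta_j$.

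As $\theta_j\to0$, we have $u_{j+1}\to u_j$ and $Lu_{j+1}\to Lu_j$ uniformly, and $\del_yu_{j+1}\to\del_yu_j+\frac1nka_j$ uniformly on the ray $z=y=0$. Hence $\Delta_{j+1}\le C\Delta_j+o(1)$, with $C$ independent of $u_j$. Choosing $\Delta_0,\theta_0,\theta_1,\dots$ small in this order, we make $\Delta_n$ as small as we wish.

Up to an error $o(1)$ in $\cH^r_{s_*}$, the data added at step $j$ are $\frac1n(f_j,\del_zf_j)$, where $f_j=\theta_je\,\varphi(0,z/\theta_j^2,y/\theta_j)$. The $f_j$ are bounded in $\hH^r_{s_*}$ by a constant depending only on $e$ and $\varphi$. Their Fourier supports are disjoint when the $\theta_j$ decrease fast enough. Therefore
\[
\|u_n[0]\|_{\cH^r_{s_*}}\le\|u_0[0]\|_{\cH^r_{s_*}}+Cn^{\frac1p-1}+o(1).
\]
As $p>1$ and $n$ is arbitrary, \eqref{claim} follows.

Let $g_\Gamma$ be the value at $T$ of the fundamental matrix of $2G'=\Gamma G$. In \eqref{claim} take $a(0)=e$, and let $k\ge0$ have integral $2$ and concentrate at $t=0$. Then $g_{\Gamma+kB(\cdot,a)}\to g_\Gamma\exp B(\cdot,e)$. Thus the closure of $\{g_\Gamma:\Gamma\in\mathcal M\}$ contains $I$ and is invariant under right multiplication by every $\exp B(\cdot,e)$. It therefore contains $\bG$.
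\end{proof}

We now send a short pulse through this background.

\begin{prop}\label{prop:pulse}
Let $\frac12+\frac1r\le s\le s_*$, $T>0$, $g\in\bG$ and $e\in\R^m$. There are sequences of solutions $u_j,u_j^+,u_j^-$ on $\Omega_T$ such that
\begin{align*}
\limsup\|u_j[0]\|_{\cH^r_s}&\le2|e|,&\liminf\|u_j(T)\|_{\hH^r_s}&\ge|ge|,\\
\lim\|(u_j\mp u_j^\pm)[0]\|_{\cH^r_s}&=0,&\liminf\|(u_j\mp u_j^\pm)(T)\|_{\hH^r_s}&\ge|ge-e|.
\end{align*}
\end{prop}

\begin{proof}
Take $u$ from Proposition \ref{prop:hol}. Choose a scalar $\psi\in C_c^\infty(\R^2)$ with $[\psi]=1$ and
\begin{equation}\label{conc}
[(G_u(T,0,y)-g)e\psi]\le2\delta|e| .
\end{equation}
A multiple of $\psi_0(X,y/\ell)$ with $\ell$ small will do, as one sees by rescaling $y$. For large $\lambda$ let
\[
w=A\,G_ue\,\psi(\lambda z,y),\qquad A=\lambda^{\frac1r-s}.
\]
The assumption on $s$ gives $A\lambda^{1/2}\le1$ and $A\lambda\to\infty$. The function $w$ is supported in $|z|\lesssim1/\lambda$, with $|w|_1+|\gd w|_1\lesssim A$ and $|\del w|_1\lesssim A\lambda$. So $U=u+w$ satisfies the first two hypotheses of Lemma \ref{lem:stab} with $\theta=1$, uniformly in $\lambda$.

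The leading terms of $\Box w$ and of $\cN(U)-\cN(u)$ both equal $A\lambda\Gamma_uG_ue\psi_X$. Therefore $|E|_1\lesssim A+A^2\lambda$ and $\|E\|_{\cF_1}=o(A\lambda^{1/2})$. We obtain a solution
\[
u_\lambda=u+w+v,\qquad v[0]=0,\qquad\|v\|_{\cE_1}=o(A\lambda^{1/2}).
\]
Write $u_\lambda(T)=Af_\lambda(\lambda z,y)$. The contributions of $u$ and $v$ to $\del_Xf_\lambda$ tend to zero in $L^\infty$ and in $L^2$ respectively. Hence $\del_Xf_\lambda\to G_u(T,0,y)e\psi_X$ in $\cS'$.

Let $u_\lambda^\pm$ be the solutions obtained in the same way from the zero background, the vector $\pm e$ and the same $\psi$. Apply Lemma \ref{lem:scale} with $\mu=1$ and $d=1$, together with lower semicontinuity and \eqref{conc}. As $\lambda\to\infty$, the four assertions hold up to errors $O(\delta)$. A diagonal sequence with $\delta\to0$ finishes the proof.
\end{proof}

\section{Proof of ill-posedness}\label{sec:ill}

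\subsection{The case $r\ne2$}
The next lemma rests on the classical contrast between the Dirichlet kernel and trigonometric polynomials with random signs; compare \cite{Ru}.

\begin{lemma}\label{lem:array}
Let $r\ne2$. Suppose there are $c>0$, positive numbers $d_n\to0$ and solutions $v_n^\pm$ on $\Omega_T$ with
\[
\|v_n^+[0]\|_{\cH^r_s}\le d_n,\qquad\|(v_n^++v_n^-)[0]\|_{\cH^r_s}=o(d_n),\qquad\|(v_n^++v_n^-)(T)\|_{\hH^r_s}\ge cd_n .
\]
Then for every $\varepsilon>0$ some solution on $\Omega_T$ has $\|u[0]\|_{\cH^r_s}<\varepsilon$ and $\|u(T)\|_{\hH^r_s}>1/\varepsilon$.
\end{lemma}

\begin{proof}
For a finitely supported $h$ on $\mathbb Z^2$, let $\|h\|_*$ be the norm of $\sum h_je^{-ij\cdot\vartheta}$ in $L^p(\mathbb T^2)$, with normalized measure. Rapidly oscillating periodic functions converge weakly to their mean, so for every $\sigma$
\begin{equation}\label{fejer}
\lim_{D\to\infty}\Big\|\sum_jh_jf(\cdot-Dj)\Big\|_{\hH^r_\sigma}=\|h\|_*\|f\|_{\hH^r_\sigma}.
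\end{equation}

There is $h$ with values in $\{0,\pm1\}$ for which $\|h^2\|_*/\|h\|_*$ is as large as we wish. Indeed, by Khinchin's inequality there are signs $a_1,\dots,a_k$ with $\|\sum a_le^{il\vartheta}\|_{L^p}\approx k^{1/2}$, whereas $\|\sum_{l=1}^ke^{il\vartheta}\|_{L^p}\approx k^{1/r}$. Let $h$ be supported in $\{1,\dots,k\}^2$. If $r<2$, take $h_{(l,l')}=a_la_{l'}$; then $\|h\|_*\approx k$ and $\|h^2\|_*\approx k^{2/r}$. If $r>2$, take $h_{(l,l')}=\frac12(a_l+a_{l'})$, so that $h^2=\frac12(1+a_la_{l'})$; then $\|h\|_*\lesssim k^{\frac12+\frac1r}$ and $\|h^2\|_*\gtrsim k$ for large $k$.

For large $D$ the function
\[
u_h=\sum_{h_j=1}v_n^+(t,x-Dj)+\sum_{h_j=-1}v_n^-(t,x-Dj)
\]
is a solution, since its terms have disjoint supports. It equals $\sum_jh_jv_n^+(t,x-Dj)$ plus at most $k^2$ translates of $v_n^++v_n^-$. Also
\[
u_h+u_{-h}=\sum_jh_j^2\,(v_n^++v_n^-)(t,x-Dj).
\]
Take $n$ large and then $D$ large. By \eqref{fejer}, both $u_h$ and $u_{-h}$ have data of norm at most $d=2\|h\|_*d_n$, and one of them has norm at least $\frac c4\|h^2\|_*d_n$ at time $T$. By the choice of $h$ and $n$, we thus have a solution $u$ with
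\[
\|u[0]\|_{\cH^r_s}\le d<\varepsilon/4,\qquad\|u(T)\|_{\hH^r_s}\ge8\varepsilon^{-2}d .
\]
Finally, let $h'$ be the indicator function of a row of lattice points. As the row grows, $\|h'\|_*$ tends to infinity in steps of at most $1$. So we can arrange $\varepsilon/4\le d\|h'\|_*\le\varepsilon/2$. By \eqref{fejer}, $\sum h'_ju(t,x-D'j)$ is the required solution for large $D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}(a)]
Let first $s=s_*$. Choose $g\in\bG$ and $e$ with $ge\ne e$. Apply Proposition \ref{prop:pulse} to the vector $e/n$, and take $v_n^+=u_j$ and $v_n^-=u_j^-$ with $j=j(n)$ large. The hypotheses of Lemma \ref{lem:array} hold with $d_n=3|e|/n$, for any $T>0$.

Now let $0<s<s_*$, so that $d_\theta\to0$. Choose $e_1,e_2$ with $B(e_1,e_2)\ne0$. Let $\varphi^1,\varphi^2$ be as in \eqref{free}, with Fourier supports in $1\le|\zeta|\le2$ and $3\le|\zeta|\le4$ respectively, and with linearly independent $(X,Y)$-gradients at the origin at $t=0$. Put $\varphi=e_1\varphi^1+e_2\varphi^2$. Then
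\[
B(\varphi_X,\varphi_Y)=(\varphi^1_X\varphi^2_Y-\varphi^1_Y\varphi^2_X)B(e_1,e_2)
\]
is nonzero at $t=0$ and has compact Fourier support in $|\zeta|\ge1$. So the problem
\[
2\psi_{tX}-\psi_{YY}=B(\varphi_X,\varphi_Y),\qquad\psi(0)=0,
\]
has a Schwartz solution, and $\psi(T)\ne0$ for all small $T>0$. Fix such a $T$.

On the zero background, the profiles $\phi_\pm=\pm\nu\varphi+\nu^2\psi$ satisfy $\|\cR\phi_\pm\|_{\cF_1}=O(\nu^3)$. Let $u_\pm^\theta$ be the solutions from Lemma \ref{lem:beam}. By \eqref{final}, for small $\theta$ the profile $f$ of $(u_+^\theta+u_-^\theta)(T)$ satisfies $\|\del_X(f-2\nu^2\psi(T))\|_{L^2}\lesssim\nu^3$. By lower semicontinuity we can fix $\nu$ so small that this implies $[f]\ge\nu^2[\psi(T)]$. Since $\psi(0)=0$, Lemma \ref{lem:scale} gives
\[
\|u_+^\theta[0]\|_{\cH^r_s}\lesssim d_\theta,\qquad\|(u^\theta_++u^\theta_-)[0]\|_{\cH^r_s}=o(d_\theta),\qquad\|(u^\theta_++u^\theta_-)(T)\|_{\hH^r_s}\gtrsim d_\theta .
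\]
Lemma \ref{lem:array} applies again.
\end{proof}

\subsection{The case $r=2$}\label{sec:sob}
Part (c) of Theorem \ref{thm:ill} follows by comparing $u_j$ and $u_j^+$ in Proposition \ref{prop:pulse}, with $e$ small and $ge\ne e$. If $\bG$ is unbounded, we may take $|e|$ small and $|ge|$ large, and the same proposition gives norm inflation for all $1\le s\le\frac54$. It remains to prove (b) when $\bG$ is bounded.

\begin{lemma}
If $\bG$ is bounded, there are linearly independent $e_1,e_2,e_3$ with $B(e_1,e_2)=e_3$, $B(e_2,e_3)=e_1$ and $B(e_3,e_1)=e_2$.
\end{lemma}

\begin{proof}
The closure of $\bG$ is a compact group, so it preserves an inner product. Each $B(\cdot,e)$ is then skew, and the trilinear form $\langle B(a_1,a_2),a_3\rangle$ is alternating. As in the theory of calibrations \cite{HL}, take unit vectors $a_1,a_2,a_3$ at which it attains its maximum $c>0$. Maximality in $a_3$ forces $B(a_1,a_2)=ca_3$, and likewise cyclically. In particular the $a_i$ are orthogonal. Put $e_i=a_i/c$.
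\end{proof}

Norm inflation does not depend on the Euclidean norm chosen on $\R^m$, so we take $e_1,e_2,e_3$ to be orthonormal. Let $\mathbf n(Y)=e_1\cos Y+e_2\sin Y$. On the zero background, the profile $\psi(t,X)\mathbf n(Y)+\beta(t,X)e_3$ satisfies $\cR\phi=0$ exactly when
\begin{equation}\label{red}
2\psi_{tX}=-(1+\beta_X)\psi,\qquad2\beta_{tX}=\psi\psi_X .
\end{equation}
This is a form of the sine-Gordon equation, which is a known reduction of the Ward model \cite{Le}. We solve it with compact support by traversing a moving plane curve forth and back. The curve starts as a tightly wound circle and unwinds to a segment.

\begin{lemma}\label{lem:sg}
Let $1<s<2$. There is $C_2$ such that for every $\Lambda$ there are $T>0$ and functions $\psi,\beta\in C_c^\infty([0,T]\times\R^2)$ of $(t,X,Y')$ that solve \eqref{red} for each $Y'$ and satisfy
\[
[(\psi,\beta)(0)]\le C_2,\qquad[(\psi,\beta)(T)]\ge\Lambda .
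\]
\end{lemma}

\begin{proof}
For a large $k$, solve
\[
2\Theta_t(t,\sigma)=-\int_0^\sigma\sin\Theta(t,\sigma')\,d\sigma',\qquad\Theta(0,\sigma)=k\sigma,\qquad0\le\sigma\le1 .
\]
This is a globally Lipschitz ODE in $C([0,1])$. Its solution is global and smooth, and $\Theta(t,0)=0$. From $2\Theta_{t\sigma}=-\sin\Theta$ we get
\[
\frac d{dt}\int_0^\sigma\Theta_\sigma^2\,d\sigma'=-(1-\cos\Theta(t,\sigma)).
\]
Hence $\Theta(t)$ is bounded in $H^1(0,1)$ for $t\ge0$, and $\int_0^\infty\!\int_0^1(1-\cos\Theta)\,d\sigma\,dt\le k^2$. Along some sequence $t_j\to\infty$, $\Theta(t_j)$ therefore converges uniformly to a continuous function with values in $2\pi\mathbb Z$. The limit vanishes at $\sigma=0$, so it is zero.

Fix a nonzero, radial, nonincreasing $h\in C_c^\infty(\R^2;[0,1])$. Fix also $\beta_0\in C_c^\infty(\R^2)$ with $\del_X\beta_0=-1$ on the support of $h$. Define
\[
\Phi=(\psi,\beta-\beta_0)=\int_0^{h(X,Y')}(\sin\Theta,\cos\Theta)(t,\sigma)\,d\sigma .
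\]
On the support of $h$ we have $\psi_X=h_X\sin\Theta$, $1+\beta_X=h_X\cos\Theta$ and $2\Theta_t=-\psi$, with $\Theta$ evaluated at $\sigma=h$. These identities give \eqref{red}. Off the support, $\psi=0$ and $\beta=\beta_0$, so \eqref{red} holds there too.

At $t=0$ we have $|\Phi|\le2/k$ and $|\Phi_X|=|h_X|$. The inequality $\|\Phi_X\|_{L^2}\le\|\Phi\|_{L^2}^{1-1/s}[\Phi]^{1/s}$ gives $[\Phi(0)]\gtrsim k^{s-1}$. On the other hand, $\Phi(t_j)\to(0,h)$ uniformly. Since $h(\cdot,Y')$ has two intervals of monotonicity,
\[
\int\Theta_\sigma(t,h)^2h_X^4\,dX\le2\|h_X\|_{L^\infty}^3\|\Theta_\sigma(t)\|^2_{L^2},
\]
so $\Phi_{XX}(t_j)$ is bounded in $L^2$. By interpolation, $[\Phi(t_j)]\to[h]$.

Thus $[(\psi,\beta)]$ is at least $\Lambda$ at time $0$ if $k$ is large, and at most $C_2=[h]+[\beta_0]+1$ at some time $T=t_j$. To exchange the two times, note that \eqref{red} is invariant under $(\psi,\beta)(t,X)\mapsto-(\psi,\beta)(T-t,-X)$.
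\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:ill}(b)]
Take $T,\psi,\beta$ from Lemma \ref{lem:sg}. For $R\ge1$ put
\[
\phi_R(t,X,Y)=\psi(t,X,Y/R)\,\mathbf n(Y)+\beta(t,X,Y/R)\,e_3 .
\]
All derivatives of $\phi_R$ are bounded uniformly in $R$, and its support lies in $|X|\lesssim1$, $|Y|\lesssim R$. So the constant $K$ of Lemma \ref{lem:beam} does not depend on $R$. By \eqref{red}, $\cR\phi_R$ and its derivatives are $O(1/R)$, whence $\|\cR\phi_R\|_{\cF_1}=O(R^{-1/2})$. For large $R$, Lemma \ref{lem:beam} gives solutions $u^\theta$ on the zero background.

By Plancherel's theorem, $[\phi_R(t)]=R^{1/2}[(\psi,\beta)(t)]$. The same identity holds after restriction to $|\zeta|\le\zeta_0$. Choose $\zeta_0$, independent of $R$, so that these frequencies contribute at least $\frac34R^{1/2}\Lambda$ at time $T$. On these frequencies, $[\cdot]$ is at most $\zeta_0^{s-1}\|\del_X\cdot\|_{L^2}$, and the error in \eqref{final} is $o(R^{1/2})$. Fixing $R$ large, we obtain from Lemma \ref{lem:scale}, for all small $\theta$,
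\[
\|u^\theta[0]\|_{\cH^2_s}\le3C_2R^{1/2}d_\theta,\qquad\|u^\theta(T)\|_{\dot H^s}\ge\tfrac12\Lambda R^{1/2}d_\theta .
\]
Define $\ell$ by $\ell^{s-1}C_2R^{1/2}d_\theta=\varepsilon/4$. Since $d_\theta=\theta^{\frac52-2s}$ and $1<s<\frac54$, we have $\ell\to\infty$ as $\theta\to0$. Passing to the solution $u^\theta(\ell t,\ell x)$ multiplies the first norm by at most $\ell^{s-1}$ and the second by exactly $\ell^{s-1}$. Its data have norm less than $\varepsilon$, and at time $T/\ell$ its norm is at least $\varepsilon\Lambda/(8C_2)$. It remains to take $\Lambda>8C_2\varepsilon^{-2}$ at the outset, and $\theta$ so small that $T/\ell<\varepsilon$.
\end{proof}

\section{The Ward wave map problem}\label{sec:ward}

\subsection{Well-posedness}
For unitary $J$, equation \eqref{ward} is equivalent to
\begin{equation}\label{wardnull}
\Box J=-J(F_0+F_1),\qquad F_0=Q_0(J^*,J),\quad F_1=Q_{02}(J^*,J).
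\end{equation}
We solve this as a system for the matrix $J-I$. In view of Section \ref{sec:spaces}, it suffices to prove
\[
\|wF\|_{\cX}\lesssim\|w\|_{\cZ}\|F\|_{\cX}
\]
with the parameters \eqref{par}. Since $W_2\lesssim W_0W_1$, the kernel in \eqref{holder} is now
\[
\Big(\frac{N_0}{N_1N_2}\Big)^\rho\frac{W_2^\gamma}{W_0^\gamma P_1^{1-\gamma}M_1^b}\lesssim\frac1{\min\{N_1,N_2\}^{\rho+1-2\gamma}M_1^{b-\gamma}} .
\]
By \eqref{exps} it is bounded in $L^r_{\Xi_1}$, as required.

We must check that $J$ stays unitary when $J_0=J(0)$ is unitary and $J_0^*J_t(0)$ is skew-Hermitian. The matrix $F_0$ is Hermitian and $F_1$ is skew-Hermitian. For a smooth solution, $V=J^*J-I$ therefore satisfies
\[
\Box V=-V(F_0+F_1)-(F_0-F_1)V,\qquad V[0]=0,
\]
so $V=0$. For rough data we approximate. H\"older's inequality as in \eqref{holder} gives $\hH^r_s\cdot\hH^r_\sigma\subset\hH^r_\sigma$ for $\sigma\in\{s,s-1\}$, since the kernel is $\lesssim\min\{N_1,N_2\}^{-\min\{s,2s-1\}}$ and the exponent exceeds $\frac2r$. Replace $J_0$ by $J'(J'^*J')^{-1/2}$, where $J'$ is a mollification of $J_0$, and mollify $J_0^*J_t(0)$. This gives smooth data that satisfy the constraints and converge in $\cH^r_s$. Persistence of regularity and continuous dependence show that $J$ is unitary.

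\subsection{Ill-posedness}
Write $J=e^u$ with $u\in\mathfrak{su}(n)$ small. Then $J^{-1}\del J=H(u)\del u$, where $H(u)=(1-e^{-\operatorname{ad}u})/\operatorname{ad}u$. Equation \eqref{ward} becomes a system \eqref{SB} with coefficients depending smoothly on $u$, in which
\[
B^{01}=B^{12}=0,\qquad B^{02}(a,a')=H(u)^{-1}[H(u)a,H(u)a'].
\]
Thus $B$ is the Lie bracket, which is nonzero. Extend the coefficients smoothly outside a small ball. The solutions of Section \ref{sec:ill} can be taken as small in $L^\infty$ as we wish, by the choice of $\delta,\nu,R,\theta$ and $\lambda$. They therefore give solutions of \eqref{ward}. It remains to check that the norm estimates survive when $u$ is replaced by $e^u-I$. Lemma \ref{lem:array} and the final rescaling apply directly to $J-I$, since they use only translations, dilations and sums with disjoint supports.

For a beam on the zero background, the profile of $e^{\phi^\theta}-I$ tends to $\phi$ in $C^1([0,T];\cS)$. So the bounds for the data given by Lemma \ref{lem:scale} are unchanged. At time $T$ we use
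\[
|\del_z(e^u-I-u)|\lesssim|u||u_z|,\qquad\limsup_{\theta\to0}\|u^\theta\|_{L^\infty}\lesssim\|\cR\phi\|_{\cF_1}.
\]
The right side of \eqref{final} is then multiplied by at most $C(1+\|\phi_X(T)\|_{L^2})$. It is still $O(\nu^3)$ in the proof of (a), and $O(1)=o(R^{1/2})$ in the proof of (b). Nothing more was used.

In Proposition \ref{prop:pulse}, the profile of $e^{u+w}-e^u$ tends in $C_c^\infty$ to
\[
D\exp(u(t,0,y))\,G_u(t,0,y)e\,\psi(X,y).
\]
Since $\del_ze^{u_\lambda}=D\exp(u_\lambda)\del_zu_\lambda$ and $u_\lambda\to u$ uniformly, the limit of $\del_Xf_\lambda$ acquires the same factor $D\exp(u(T,0,y))$. At $y=0$ these factors differ from the identity by $O(\delta)$. Concentrating $\psi$ as in \eqref{conc}, we see that they change the profiles at times $0$ and $T$ by $O(\delta)$ in the norm $[\cdot]$. Finally, the product estimates of the previous subsection hold at $s=s_*$ as well, so $\|(e^u-I)[0]\|_{\cH^r_{s_*}}=O(\delta)$. Thus Proposition \ref{prop:pulse} holds for $J-I$, and Theorem \ref{thm:ward} is proved.

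\appendix
\section{The linear estimate}\label{app}

The following lemma adapts the linear estimate of Selberg \cite{Se}, in the form used in \cite[Appendix B]{GN}, to our weights.

\begin{lemma}\label{lem:lin}
Let $1<r<\infty$ and let $(b,\gamma,\epsilon)$ be admissible. For small $T>0$, the solution of $\Box u=F$ satisfies
\[
\|u\|_{\cZ_T}\lesssim\|u[0]\|_{\cH^r_s}+T^{\epsilon/(2r)}\|F\|_{\cX}.
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. If $u$ is the free wave with data $(f,g)$, then $|\widetilde{\chi u}|\lesssim M^{-10}(|\hat f|+N^{-1}|\hat g|)$. This gives the first term.

Put $\mu=T^{-1/(2r)}\ge2$, and split $F=F_1+F_2$ according to whether $M\le\mu$ or $M>\mu$. On the Fourier support of $F_2$ we have $|\tau^2-|\xi|^2|\approx PM$, so $\|\Box^{-1}F_2\|_{\cZ}\lesssim\mu^{-\epsilon}\|F\|_{\cX}$. By \eqref{embed}, the free wave that cancels the data of $\Box^{-1}F_2$ obeys the same bound.

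The solution with source $F_1$ and zero data is
\[
\hat u_1(t,\xi)=c\int\tilde F_1(\tau,\xi)\,w(t;\tau,\xi)\,d\tau,\qquad w''+|\xi|^2w=e^{it\tau},\quad w(0)=w'(0)=0 .
\]
If $||\tau|-|\xi||\le1$, then $w=\sum_\pm e^{\pm it|\xi|}c_\pm(t)$, where each derivative of $c_\pm$ is $O(\langle\xi\rangle^{-1})$ on the support of $\chi$. This is clear for $|\xi|\le2$ and follows from Duhamel's formula otherwise. We have $w(t;\tau,\xi)=T^2w(t/T;T\tau,T\xi)$ and $T\mu\le1$. Hence, for $M\le\mu$, the time Fourier transform of $\chi(t/T)w$ at $\tau'$ is
\[
O\big(T^3\langle T\xi\rangle^{-1}\langle TM'\rangle^{-10}\big),
\]
where $M',P'$ denote the weights at $(\tau',\xi)$. Since $P'\lesssim T^{-1}\langle T\xi\rangle\langle TM'\rangle$, its $L^p_{\tau'}$ norm with weight $P'M'^b$ is $O(T^{2-b-1/p})=O(T^{1/r})$. By the inequalities of Minkowski and H\"older,
\[
\|\chi(t/T)u_1\|_{\cZ}\lesssim(T\mu)^{\frac1r}\|N^{s-1}\tilde F_1\|_{L^p}
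\lesssim T^{\frac1r}\mu^{\frac1r+\gamma+1-b-\epsilon}\|F\|_{\cX}\le T^{\frac1r}\mu\|F\|_{\cX}.
\]
As $T^{1/r}\mu=T^{1/(2r)}$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

\bibitem{CCMNS} S. Chanillo, M. Czubak, D. Mendelson, A. Nahmod, G. Staffilani, \emph{Almost sure boundedness of iterates for derivative nonlinear wave equations}, arXiv:1710.09346.

\bibitem{CCT} M. Christ, J. Colliander, T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048. (The notion of norm inflation and the two-parameter rescaling used in Section \ref{sec:sob} come from this paper.)

\bibitem{Cz} M. Czubak, \emph{Well-posedness for the space-time Monopole Equation and Ward Wave Map}, Ph.D. thesis, University of Texas at Austin, 2008.

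\bibitem{FK} D. Foschi, S. Klainerman, \emph{Bilinear space-time estimates for homogeneous wave equations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 211--274.

\bibitem{GN} V. Grigoryan, A. R. Nahmod, \emph{Almost critical well-posedness for nonlinear wave equation with $Q_{\mu\nu}$ null forms in 2D}, arXiv:1307.6194; journal version in Math. Res. Lett. \textbf{21} (2014).

\bibitem{GT} V. Grigoryan, A. Tanguay, \emph{Improved well-posedness for the quadratic derivative nonlinear wave equation in 2D}, arXiv:1308.1719.

\bibitem{Gr} A. Gr\"unrock, \emph{On the wave equation with quadratic nonlinearities in three space dimensions}, J. Hyperbolic Differ. Equ. \textbf{8} (2011), 1--8.

\bibitem{HL} R. Harvey, H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{KS97} S. Klainerman, S. Selberg, \emph{Remark on the optimal regularity for equations of wave maps type}, Comm. Partial Differential Equations \textbf{22} (1997), 901--918.

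\bibitem{KS02} S. Klainerman, S. Selberg, \emph{Bilinear estimates and applications to nonlinear wave equations}, Commun. Contemp. Math. \textbf{4} (2002), 223--295.

\bibitem{Le} R. Leese, \emph{Extended wave solutions in an integrable chiral model in $(2+1)$ dimensions}, J. Math. Phys. \textbf{30} (1989).

\bibitem{L93} H. Lindblad, \emph{A sharp counterexample to the local existence of low-regularity solutions to nonlinear wave equations}, Duke Math. J. \textbf{72} (1993), 503--539.

\bibitem{L96} H. Lindblad, \emph{Counterexamples to local existence for semi-linear wave equations}, Amer. J. Math. \textbf{118} (1996), 1--16.

\bibitem{LW} M. Liu, C. Wang, \emph{Concerning ill-posedness for semilinear wave equations}, arXiv:1811.00929.

\bibitem{Pe} H. Pecher, \emph{The Chern-Simons-Higgs and the Chern-Simons-Dirac equations in Fourier-Lebesgue spaces}, arXiv:1811.08791.

\bibitem{Ru} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. \textbf{10} (1959), 855--859.

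\bibitem{Se} S. Selberg, \emph{Multilinear space-time estimates and applications to local existence theory for nonlinear wave equations}, Ph.D. thesis, Princeton University, 1999.

\bibitem{So} C. D. Sogge, \emph{Lectures on non-linear wave equations}, 2nd ed., International Press, 2008.

\bibitem{Te} A. Tesfahun, \emph{Almost critical local well-posedness for the space-time Monopole equation in Lorenz gauge}, arXiv:1308.4285.

\bibitem{Ward} R. S. Ward, \emph{Soliton solutions in an integrable chiral model in $2+1$ dimensions}, J. Math. Phys. \textbf{29} (1988), 386--389.

\bibitem{Zhou} Y. Zhou, \emph{Local existence with minimal regularity for nonlinear wave equations}, Amer. J. Math. \textbf{119} (1997), 671--703.

\end{thebibliography}
\end{document}
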